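\documentclass{amsart}
\usepackage{amssymb}
\def\oo{\otimes}
\def\F{\mathbb F_\ell}\def\Z{\mathbb Z}
\def\muell#1{\mu_\ell^{\otimes #1}}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cO{\mathcal O}
\def\kbar{\bar k}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{subrem}{Remark}[equation]
\newtheorem{subex}[subrem]{Example}

\begin{document}
\title{\'Etale cohomology operations and the Leray--Hirsch argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillou and Weibel that every
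\'etale cohomology operation on $H_\et^n(-,\muell{i})$ is uniquely a
polynomial in Epstein's operations, with coefficients in the Galois
cohomology of the base field. One calculation at a geometric point handles
all twists at once. The constant coefficient theorem of Breen and Jardine
is not assumed; it comes out as a special case.
\end{abstract}
\maketitle

Steenrod operations have been available in \'etale cohomology since the work
of Epstein \cite{Epstein}. The unstable operations with constant coefficients
were determined by Breen \cite{Breen} and Jardine \cite{Jardine}, and those
on $H_\et^n(-,\muell{i})$ by Guillou and Weibel \cite[Theorem 3.5]{GW};
see \cite{GW2} for the published version. Our purpose is to give a direct
proof of this last classification. (Those authors also have partial results
for motivic cohomology, which are not treated here.)

Throughout, $k$ is a field with separable closure $\kbar$, and $\ell$ is a
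prime invertible in $k$. We fix integers $n\ge1$ and $i$, and set
$L=\muell{i}$. An {\it operation} is a transformation
$H_\et^n(-,L)\to H_\et^p(-,\muell{q})$ of set-valued functors which is
natural for smooth simplicial $k$-schemes; the proof is unchanged if one
allows all simplicial $k$-schemes. Under cup product, the direct sum over $p$
and $q$ of the groups of operations is a ring. The classification, Theorem
\ref{main} below, identifies it with
\[ H_\et^*(k,\muell{*})\oo H_\tp^*(K_n), \qquad K_n=K(\F,n). \]

The proof in \cite{GW} quotes the representability of operations, passes to
$k(\mu_\ell)$ by Shapiro's Lemma, quotes the Breen--Jardine theorem there,
and recovers the twists as isotypical summands. It also compares Epstein's
$Q^0$ with the Bockstein, using an argument of Jardine and an Adem relation.
We need none of these steps. The idea is to stay over $k$ and to regard the
monomials in the operations $P^I$ as the components of a single map of
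complexes of sheaves. Whether such a map is an isomorphism on homology can be
tested over $\kbar$, where it is a question in topology.

In Section \ref{sec:power} we recall Epstein's operations and check that they
are Steenrod's on simplicial sets. In Section \ref{sec:refine} we show that
an operation is determined by its value on one class. This is only half of
representability, and it takes $n$ explicit refinements. The calculation is
made in Section \ref{sec:ring}, and yields the other half as well.

The individual tools are old. The universal class is Serre's \cite{Serre}.
The refinement in Lemma \ref{refine} is a standard device from Verdier's
theory of hypercoverings \cite[\S7]{Verdier}, \cite{Stacks}. Comparisons like
Lemma \ref{fiber} go back to \cite{Epstein}; see also \cite[\S7]{Scavia}.
Proposition \ref{LH} is the argument of Leray and Hirsch. What we contribute
is the observation that these suffice.

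\medskip
Apart from general sheaf theory, the one theorem we import is the topological
calculation to which the statement itself refers. We end the introduction by
recalling it.

\begin{defn}\label{def:gens}
For odd $\ell$ and $I=(\epsilon_0,s_1,\epsilon_1,\dots,s_t,\epsilon_t)$, with
$\epsilon_j\in\{0,1\}$ and $s_j\ge1$, put
$P^I=\beta^{\epsilon_0}P^{s_1}\beta^{\epsilon_1}\cdots
P^{s_t}\beta^{\epsilon_t}$ and
$e(I)=\epsilon_0+\sum_{j=1}^t(2s_j-2\ell s_{j+1}-\epsilon_j)$, where
$s_{t+1}=0$. We call $P^I$ a {\it generator} if
$s_j\ge\ell s_{j+1}+\epsilon_j$ for $1\le j<t$, and either $e(I)<n$, or
$e(I)=n$ and $\epsilon_0=1$.
For $\ell=2$, the generators are the $P^I=Sq^{s_1}\cdots Sq^{s_t}$ with
$s_j\ge2s_{j+1}$ and $s_1-s_2-\dots-s_t<n$. The identity is a generator in
both cases.

Order the generators, and let $\Omega$ be the set of ordered monomials
\[ \omega(x)=P^{I_1}(x)\cdots P^{I_r}(x), \qquad r\ge0, \]
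in a variable $x$ of degree $n$; when $\ell$ is odd, no factor of odd degree
may be repeated. We write $|\omega|$ for the degree of $\omega(x)$, and
$r(\omega)$ for the number $r$ of factors.
\end{defn}

Let $\iota_n\in H^n_\tp(K_n)$ be the fundamental class. The theorem of Serre
and Cartan (\cite{Serre}, \cite{Cartan}; see \cite[6.19]{McCleary}) says that
$H^*_\tp(K_n)=H^*(K_n,\F)$ is the free graded-commutative algebra (polynomial
if $\ell=2$) on the classes $P^I(\iota_n)$, where $P^I$ is a generator.
Thus the $\omega(\iota_n)$ form a basis, finite in each degree.
For instance, when $n=1$ and $\ell$ is odd, $\Omega$ consists of the monomials
$x^\epsilon(\beta x)^b$ with $\epsilon\le1$; these have $|\omega|=\epsilon+2b$
and $r(\omega)=\epsilon+b$.

\section{Epstein's power map}\label{sec:power}

In this section we state Epstein's definition in a form which makes the two
properties we need easy to see.

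For a simplicial $k$-scheme $X$, let $\cA_X$ be the category of \'etale
sheaves of $\F$-modules on $X$. An object is a family of sheaves $F_m$ on the
$X_m$, with compatible maps $X(\alpha)^*F_{m'}\to F_m$ for
$\alpha:[m']\to[m]$; see \cite[5.1]{Deligne}. The group $H^p_\et(X,M)$ is
$\Hom(\F,M[p])$ in the derived category $D(\cA_X)$.

The constant sheaf $\F$ has a resolution $C$ whose restriction to $X_m$ is the
constant complex $C_*(\Delta^m)$ of unnormalized simplicial chains, and
$\Hom(C_s,F)=F(X_s)$. Let $\cD$ denote the derived category of sheaves of
$\F$-modules on the big \'etale site of $k$. If $M\to J^*$ is an injective
resolution on that site, then computing with $C$ gives the usual formulas
\cite[5.2.3]{Deligne}:
\begin{equation}\label{eq:Tot}
H^p_\et(X,M)=H^p\bigl(\Tot J^*(X_\bullet)\bigr)=\Hom_\cD(\F[X],M[p]).
\end{equation}
Here $\F[X]$ is the chain complex formed by the free sheaves $\F[X_m]$.

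Let $\pi$ be the cyclic group of order $\ell$ and $W\to\F$ its periodic free
resolution, with generators $e_j\in W_j$ and dual classes
$w_j\in H^j(\pi,\F)$. Since $\F$ is a field, $A\mapsto A^{\oo\ell}$ preserves
quasi-isomorphisms. It therefore defines a functor from $D(\cA_X)$ to the
derived category of the category $\cA_X[\pi]$ of sheaves with $\pi$-action.
Since $L$ has rank one, $\pi$ acts trivially on $L[a]^{\oo\ell}$, and the rule
$s^{\oo\ell}\mapsto s$ on local generators identifies $L^{\oo\ell}$ with $L$.
Applying our functor to a class $x:\F\to L[a]$ produces an element
\[
x^{\oo\ell}=\sum w_j\oo D_j(x)\quad\text{of}\quad
\Hom_{D(\cA_X[\pi])}(\F,L[a\ell])=
\bigoplus_j H^j(\pi,\F)\oo H_\et^{a\ell-j}(X,L).
\]
The decomposition on the right is obtained by resolving $\F$ by $W$. When $x$
is represented by a cocycle $u$ in an injective resolution, $x^{\oo\ell}$ is
represented by $u\oo\cdots\oo u$, so this is the reduced power map of
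\cite[\S5]{Epstein}.

\begin{defn}[Epstein]\label{def:ops}
Let $x\in H^a_\et(X,L)$, and set $D_j=0$ for $j<0$. If $\ell=2$ then
$Sq^s(x)=D_{a-s}(x)$. If $\ell$ is odd then $P^s(x)$ is
$D_{(a-2s)(\ell-1)}(x)$, multiplied by the same nonzero constant as in
topology. We write $\beta$ for the connecting map of
$0\to L\to\mu_{\ell^2}^{\oo i}\to L\to0$.
\end{defn}

Constants and sign conventions will play no role, since rescaling the
generators does not affect anything we assert about them. Inverse image
functors are exact and commute with tensor products, so the operations are
natural for all maps of simplicial $k$-schemes. Each $\omega\in\Omega$ thus
defines an operation
\[ \omega: H^n_\et(-,L)\to H_\et^{|\omega|}(-,L^{\oo r(\omega)}). \]

Fix a generator of $L(\kbar)$, and use it to trivialize all tensor powers of
$L$ over $\kbar$. For a simplicial set $S$, let $S_{\kbar}$ be the simplicial
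scheme $[m]\mapsto\coprod_{S_m}\Spec\kbar$.

\begin{lem}\label{fiber}
We have $H^*_\et(S_{\kbar},L)=H^*_\tp(S,\F)$, and under this identification
the cup product and the operations of Definition \ref{def:ops} are the
topological ones.
\end{lem}

\begin{proof}
Here $\Hom(C_s,F)=\prod_{\sigma\in S_s}F(\sigma)$ is exact in $F$. So $C$ is a
projective resolution of $\F$, and $\Hom(C,\F)$ is the cochain complex
$C^*(S)$. The Alexander--Whitney map $C\to C\oo C$ computes cup products. The
same resolution with $\Z/\ell^2$ coefficients computes $\beta$, because our
generator of $L(\kbar)$ lifts to a generator of
$\mu_{\ell^2}^{\oo i}(\kbar)\cong\Z/\ell^2$.

Steenrod's operations are defined from a natural, augmentation preserving,
equivariant chain map $\Phi:W\oo C_*(S)\to C_*(S)^{\oo\ell}$. For a cocycle
$c$, the class $D_j[c]$ is represented, up to sign, by
$\sigma\mapsto c^{\oo\ell}\Phi(e_j\oo\sigma)$; see \cite[\S\S7--8]{May}.
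Evaluated on the standard simplices, $\Phi$ gives an equivariant map
$W\oo C\to C^{\oo\ell}$ of resolutions of $\F$, whose source is projective
in $\cA_{S_{\kbar}}[\pi]$. If $x$ is represented by $c:C\to\F[a]$, then
$x^{\oo\ell}$ is therefore represented by $c^{\oo\ell}\Phi$ in
$\Hom_\pi(W\oo C,\F)=\Hom_\pi(W,C^*(S))$. Its $w_j$-component is Steenrod's
cocycle, by the naturality of $\Phi$.
\end{proof}

\section{Verdier's refinement}\label{sec:refine}

In this section we show that a single class detects all operations.

Let $B=K(L,n)$ be the simplicial scheme in which $B_m$ is the group of
normalized $n$-cocycles on $\Delta^m$ with values in $L$. Each $B_m$ is a
finite product of copies of $L$, so it is finite \'etale over $k$. As for
simplicial sets, a map $f:U\to B$ is the same thing as a normalized
$n$-cocycle in the cosimplicial group $L(U_\bullet)$. The class of this
cocycle is $f^*\iota$, where $\iota\in H^n_\et(B,L)$ corresponds to the
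identity of $B$. Over $\kbar$, the scheme $B$ becomes $(K_n)_{\kbar}$ and
$\iota$ becomes $\iota_n$.

\begin{lem}\label{refine}
Given a simplicial scheme $X$ and an \'etale surjection $V\to X_s$, there is a
degreewise \'etale map $u:U\to X$ such that $U_s\to X_s$ factors through $V$
and $\F[U]\to\F[X]$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let a point of $U_m$ be a point $\sigma$ of $X_m$ together with a lift
$v_\alpha\in V$ of $\alpha^*\sigma\in X_s$ for each $\alpha:[s]\to[m]$.
This is a finite fiber product of \'etale $X_m$-schemes. For
$\gamma:[m']\to[m]$, put
$\gamma^*(\sigma,(v_\alpha))=(\gamma^*\sigma,(v_{\gamma\alpha'}))$.
The coordinate $v_{\mathrm{id}}$ gives the factorization $U_s\to V\to X_s$.

The last assertion may be checked on stalks. Stalks commute with finite
limits, so we may suppose that $X$ is a simplicial set and $V\to X_s$ is a
surjection of sets. Lifting a simplicial map $Z\to X$ to $U$ then amounts to
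lifting the function $Z_s\to X_s$ to $V$. A lift given on a subset of $Z_s$
can always be extended, so $U\to X$ is a trivial Kan fibration. In particular
it is an isomorphism on homology.
\end{proof}

\begin{subrem}
If $X$ is smooth, so is $U$. In the next proof, $V$ can be taken to be a
disjoint union of affine schemes, finite in number if $X_s$ is of finite type.
So one may also require all simplicial schemes to be separated, or of finite
type, in each degree.
\end{subrem}

\begin{prop}\label{detect}
An operation $\theta$ on $H^n_\et(-,L)$ is determined by $\theta(\iota)$.
\end{prop}

\begin{proof}
Choose an injective resolution $L\to J^*$, and represent $x\in H^n_\et(X,L)$
by a cocycle $(z_0,\dots,z_n)$ of $\Tot J^*(X_\bullet)$, with
$z_s\in J^{n-s}(X_s)$. Suppose that $s<n$ and $z_j=0$ for all $j<s$. Then
$z_s$ is a cocycle of positive degree in $J^*(X_s)$, so $z_s=dy$ on some
\'etale cover $V\to X_s$. Pull everything back to the $U$ of Lemma
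\ref{refine}, and subtract the total coboundary of $\pm y$. This kills $z_s$,
and changes no other component except $z_{s+1}$.

After $n$ such steps we have a map $u:U\to X$ for which $u^*x$ is represented
by $z_n\in J^0(U_n)$ alone. The cocycle condition says that $z_n$ lies in
$L(U_n)$ and is a cocycle of $L(U_\bullet)$. It is cohomologous to a
normalized cocycle, so $u^*x=f^*\iota$ for some $f:U\to B$. Hence
\[ u^*\theta(x)=\theta(u^*x)=\theta(f^*\iota)=f^*\theta(\iota). \]
This determines $\theta(x)$, because $u^*$ is an isomorphism by Lemma
\ref{refine} and \eqref{eq:Tot}.
\end{proof}

\section{The ring of \'etale operations}\label{sec:ring}

In this section we compute the cohomology of $B$, and deduce the
classification.

\begin{prop}\label{LH}
For all $p$ and $q$, the map $(c_\omega)\mapsto\sum c_\omega\,\omega(\iota)$
is an isomorphism
\[
\bigoplus_{\omega\in\Omega,\ |\omega|\le p}
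H_\et^{p-|\omega|}\bigl(k,\muell{(q-i\,r(\omega))}\bigr)
\longrightarrow H^p_\et(B,\muell{q}).
\]
\end{prop}

\begin{proof}
By \eqref{eq:Tot}, the finitely many classes $\omega(\iota)$ with
$|\omega|\le p$ are the components of a morphism in $\cD$:
\[
\phi:\F[B]\longrightarrow
T=\bigoplus_{|\omega|\le p}L^{\oo r(\omega)}\bigl[\,|\omega|\,\bigr].
\]
Apply the exact functor of sections over $\kbar$. The complex $\F[B]$ becomes
$C_*(K_n)$. The component $\omega(\iota)$ becomes its restriction to
$(K_n)_{\kbar}$, which is $\omega(\iota_n)$ by naturality and Lemma
\ref{fiber}. The $\omega(\iota_n)$ of degree $j$ form a basis of
$H^j_\tp(K_n)$, so $H_j(\phi)$ is an isomorphism over $\kbar$ for $j\le p$.
The homology sheaves of $\F[B]$ and $T$ are locally constant, so $H_j(\phi)$
is itself an isomorphism for $j\le p$.

As $H_{p+1}(T)=0$, the cone $N$ of $\phi$ has $H_j(N)=0$ for $j\le p+1$.
Writing $M=\muell{q}$, we get $\Hom_\cD(N,M[p])=\Hom_\cD(N,M[p+1])=0$.
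Therefore $\phi$ induces an isomorphism
\[ \Hom_\cD(T,M[p])\cong\Hom_\cD(\F[B],M[p])=H^p_\et(B,M). \]
Since $L$ is invertible, the summand of the left side indexed by $\omega$ is
$H_\et^{p-|\omega|}(k,M\oo L^{\oo-r(\omega)})$. On this summand, composition
with $\phi$ is the cup product with $\omega(\iota)$, up to sign.
\end{proof}

\begin{thm}\label{main}
Let $n\ge1$. Every operation
$H^n_\et(-,\muell{i})\to H^p_\et(-,\muell{q})$ can be written in exactly one
way as
\[
x\mapsto\sum_{\omega\in\Omega,\ |\omega|\le p}c_\omega\,\omega(x),
\qquad
c_\omega\in H_\et^{p-|\omega|}\bigl(k,\muell{(q-i\,r(\omega))}\bigr).
\]
The ring of all operations on $H^n_\et(-,\muell{i})$ is the graded tensor
product $H^*_\et(k,\muell{*})\oo H^*_\tp(K_n)$, in which each generator $P^I$
takes values in $H^*_\et(-,\muell{i})$. In particular, it is a free left
$H^*_\et(k,\muell{*})$-module with basis $\Omega$.
\end{thm}

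\begin{proof}
Consider the maps
\[
\{\text{families }(c_\omega)\}\longrightarrow\{\text{operations}\}
\xrightarrow{\ \theta\mapsto\theta(\iota)\ }H^p_\et(B,\muell{q}).
\]
The composite is bijective by Proposition \ref{LH}, and the second map is
injective by Proposition \ref{detect}. So both maps are bijective, which
proves the first assertion.

The ring of operations is graded-commutative, because
$\bigoplus_q\muell{q}$ is a sheaf of commutative rings. Since $H^*_\tp(K_n)$
is free on the $P^I(\iota_n)$, sending $P^I(\iota_n)$ to $P^I$ and
$c\in H^*_\et(k,\muell{*})$ to the constant operation defines a ring
homomorphism from the tensor product. It is bijective by the first assertion.
\end{proof}

In \cite{GW} the twists are read modulo $d=[k(\zeta):k]$, where $\zeta$ is a
primitive $\ell^{th}$ root of unity, using the isomorphism
$\muell{d}\cong\F$ given by $\zeta^{\oo d}$. To obtain that formulation, set
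$\cO=\bigoplus_{q=0}^{d-1}\muell{q}$.

\begin{cor}\label{mod-d}
The ring of operations from $H^n_\et(-,\muell{i})$ to $H^*_\et(-,\cO)$ is
$H^*_\et(k(\zeta),\F)\oo H^*_\tp(K_n)$.
\end{cor}

\begin{proof}
Summing Theorem \ref{main} over $q$ modulo $d$ gives
$H^*_\et(k,\cO)\oo H^*_\tp(K_n)$, and it remains to rename the first factor.
The ring $\cO(\kbar)=\F[t]/(t^d-1)$, with the Galois group acting on $t$ by
the cyclotomic character, is the ring of functions on
$\{a\in\F:a^d=1\}\cong\mathrm{Gal}(k(\zeta)/k)$. So $\cO$ is the direct image
of $\F$ from $\Spec k(\zeta)$, and $H^*_\et(k,\cO)=H^*_\et(k(\zeta),\F)$.
\end{proof}

\begin{subrem}
The case $i=q=0$ of Theorem \ref{main} is the theorem of Breen and Jardine.
The operations with $\theta(0)=0$ are those without constant term, and they
correspond to the reduced cohomology of $K_n$. The tensor product is called
{\it twisted} in \cite{GW} because of the way operations compose: $P^s$ is
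moved past a coefficient $c$ by Epstein's Cartan formula
\cite[7.2]{Epstein}. The proof above does not use that formula.
\end{subrem}

\begin{subrem}
All we used about $\beta$ is that it is natural, and is the Bockstein on
simplicial sets. For odd $\ell$, Epstein's operation $Q^0$, a nonzero multiple
of $D_{a(\ell-1)-1}$ in degree $a$, has these properties too, by the proof of
Lemma \ref{fiber} and \cite[VII.4.6]{SE}. So Theorem \ref{main} also holds
with $Q^0$ in place of $\beta$, and every operation is a polynomial in
composites of operations constructed in \cite{Epstein}. The possible choices
of Bockstein can differ over $k$ (see \cite[\S2.3]{Benoist}), but we never
have to compare them.
\end{subrem}

\begin{subex}
A monomial with $r$ factors has twist $ir$, and the last sentence of
\cite[Theorem 3.5]{GW} should be read with this in mind. Take $k=\mathbb R$,
$\ell=3$ and $n=i=1$. The coefficient ring consists of one copy of
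$\mathbb F_3$ in degree $0$ for each even twist. By Theorem \ref{main}, the
operations $H^1_\et(-,\mu_3)\to H^3_\et(-,\mu_3^{\oo2})$ are the multiples of
$x\,\beta(x)$, while the only operation
$H^1_\et(-,\mu_3)\to H^3_\et(-,\mu_3)$ is zero.
\end{subex}

\end{document}
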